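\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}

\title{On the local-global divisibility of torsion points:\\ a proof by the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p$ be an odd prime. Gillibert and Ranieri proved that a torsion point of an elliptic curve over a number field is divisible by $p^n$ as soon as it is so in almost every completion. They extended this to $\GL_2$-type varieties at good, completely split primes, and to abelian surfaces with quaternionic multiplication. We give a short proof of these results, without cohomology and without determining the Galois group. It rests on the fact that a noncyclic $p$-group has more than $p$ maximal subgroups.

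For elliptic curves, the same proof covers $p=2$ when the ground field contains $\sqrt{-1}$.
\end{abstract}

\section{Introduction}

Let $\A$ be an abelian variety over a number field $k$, and fix an integer $q\geq 1$. We are concerned with the following question, which Dvornicich and Zannier \cite{DZ} studied for all commutative algebraic groups.

\medskip\noindent\textsc{Problem}: \emph{If a point $P\in\A(k)$ belongs to $q\A(k_v)$ for every place $v$ of $k$ outside a finite set, must it belong to $q\A(k)$?}

\medskip\noindent When the answer is yes for all $P$ of finite order, we say that \emph{the torsion points of $\A(k)$ satisfy local-global divisibility by $q$}. Since $q\A(k)\cap q'\A(k)=qq'\A(k)$ for coprime $q$ and $q'$, only prime powers $q=p^n$ need to be considered.

The usual approach, introduced in \cite{DZ}, is to prove that a certain subgroup $H^1_{\rm loc}$ of $H^1(\Gal(k(\A[q])/k),\A[q])$ vanishes. For elliptic curves, vanishing criteria can be found in \cite{PRV}, \cite{LW} and \cite{AP}. The answer is not always positive, even for $k=\Q$ and $q=4$ (see \cite{DZ2}). For torsion points, however, Gillibert and Ranieri \cite[Theorem 2]{GR} obtained a result with no hypothesis on the curve or on the field.

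\begin{thm}\label{thm:ell}
For every elliptic curve $\E$ over a number field $k$, every odd prime $p$ and every $n\geq1$, the torsion points of $\E(k)$ satisfy local-global divisibility by $p^n$.
\end{thm}

The variety $\A$ is of \emph{$\GL_2$-type} if $\End_k(\A)\otimes\Q$ contains a number field $E$ of degree $\dim\A$. Given such an $E$, with ring of integers $\OO_E$, put $R=E\cap\End_k(\A)$. The primes not dividing $[\OO_E:R]$ are called \emph{good}. The next two statements are \cite[Theorem 3 and Corollary 4]{GR}.

\begin{thm}\label{thm:gl2}
Let $\A/k$ be of $\GL_2$-type, with $E$ as above. If the odd prime $p$ is good and splits completely in $E$, then the torsion points of $\A(k)$ satisfy local-global divisibility by $p^n$ for every $n\geq1$.
\end{thm}

\begin{cor}\label{cor:qm}
Let $\A/k$ be an abelian surface whose ring $\OO=\End_k(\A)$ is an order in an indefinite quaternion algebra $B$ over $\Q$, and choose a maximal order $\OO_m\supseteq\OO$. If the odd prime $p$ divides neither the discriminant of $B$ nor $[\OO_m:\OO]$, then the torsion points of $\A(k)$ satisfy local-global divisibility by $p^n$ for every $n\geq1$.
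\end{cor}

The only earlier proof of these results known to us is that of \cite{GR}. Its core is the vanishing of $H^1_{\rm loc}$ for a subgroup of $\GL_2(\Z/p^n\Z)$ that fixes a vector of order $p^n$. To obtain it, one finds two generators of a Sylow $p$-subgroup in normal form. If the first is diagonal, one solves the cocycle equations in two subcases. If not, one applies the diagonal case to an auxiliary subgroup. Theorem \ref{thm:gl2} then needs a decomposition of $H^1_{\rm loc}$, obtained by inflation-restriction, and Corollary \ref{cor:qm} needs Eichler's theorem on optimal embeddings.

We replace this by an induction on the order of the Galois group $G$. The only case requiring work is that of a noncyclic $p$-group. Each maximal subgroup of $G$ then fixes a solution of $p^nD=P$, and these solutions fall into at most $p$ classes modulo rational points. As there are more than $p$ maximal subgroups, two of them fix the same solution, which is therefore rational.

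Several ingredients are not new. The use of Chebotarev's theorem and the reduction to a Sylow subgroup are standard in this subject (see \cite{DZ}). The idea of exploiting a fixed point of order $p^n$ is taken from \cite{GR}. The congruence behind Lemma \ref{lem:power} is the classical one for lifting the exponent, and it is also used in \cite[Section 3]{GR} to compute powers of a triangular matrix. Our contribution is the counting argument of Proposition \ref{pro:fixed}.

The paper is organized as follows. Section \ref{sec:prel} contains two lemmas, and Section \ref{sec:fixed} the counting argument. In Section \ref{sec:ell} we deduce Theorem \ref{thm:ell} and discuss $p=2$. Theorem \ref{thm:gl2} and Corollary \ref{cor:qm} are deduced in Sections \ref{sec:gl2} and \ref{sec:qm}.

\section{Preliminary results}\label{sec:prel}

We first turn the local hypothesis into a statement about fixed points.

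\begin{lem}\label{lem:cheb}
Let $P\in\A(k)$ have finite order $m$, and suppose that $P\in q\A(k_v)$ for all but finitely many $v$. Put $K=k(\A[mq])$. Then each $g\in\Gal(K/k)$ fixes some $D\in\A[mq]$ with $qD=P$.
\end{lem}

\begin{proof}
By Chebotarev's theorem, $g$ is the Frobenius element at infinitely many places $w$ of $K$. Choose one lying over a place $v$ for which $P=qD$ with $D\in\A(k_v)$. Then $mqD=0$. Since all the $mq$-torsion of $\A$ is defined over $K$, the point $D\in\A(K_w)$ lies in $\A(K)$. It is fixed by $g$, because $g$ is the restriction of an element of $\Gal(K_w/k_v)$.
\end{proof}

The next lemma contains the only computation in the proof, and the only use of the assumption that $p$ is odd. Note that a vector of order $p^n$ in $(\Z/p^n\Z)^2$ has an invertible coordinate, so it is part of a basis.

\begin{lem}\label{lem:power}
Let $p$ be an odd prime and let $g$ be an automorphism of $p$-power order of $V=(\Z/p^n\Z)^2$ that fixes a vector of order $p^n$. If $x\in V$ is fixed by $g^p$, then $px$ is fixed by $g$.
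\end{lem}

\begin{proof}
In a basis beginning with the fixed vector, $g$ is represented by an integer matrix $\left(\begin{smallmatrix}1&b\\0&d\end{smallmatrix}\right)$. As $g$ has $p$-power order, $d=1+pa$ for some integer $a$. From $g(g-1)=d(g-1)$ we get $g^p-1=s(g-1)$, where
\begin{equation}\label{eq:s}
s=1+d+\dots+d^{p-1}\equiv p+pa\,\frac{p(p-1)}{2}\equiv p \pmod{p^2}.
\end{equation}
Thus $s=up$ with $u$ prime to $p$, and $0=(g^p-1)x=u\,(g-1)(px)$.
\end{proof}

\section{Finding a common fixed point}\label{sec:fixed}

Recall that every maximal subgroup $H$ of a finite $p$-group $G$ is normal of index $p$. In particular $g^p\in H$ for all $g\in G$. If $G$ is not cyclic, it has \emph{more than $p$ maximal subgroups}: they cover $G$, they have $|G|/p$ elements each, and they all contain the identity.

We write $M^G$ for the subgroup of fixed points of a $G$-module $M$.

\begin{pro}\label{pro:fixed}
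Let $p$ be an odd prime, let $N\geq n\geq1$, and let a finite group $G$ act by automorphisms on $M=(\Z/p^N\Z)^2$. Let $P\in M$ and put
\[
X=\{D\in M : p^nD=P\}.
\]
If each element of $G$ fixes a point of $X$, then $G$ fixes a point of $X$.
\end{pro}

\begin{proof}
If $P=0$, take $D=0$. So assume $P\neq0$. Then every point of $X$ has order at least $p^{n+1}$. Any two points of $X$ differ by an element of $V=M[p^n]\simeq(\Z/p^n\Z)^2$. The hypothesis implies that $G$ fixes $P$, so $X$ is stable under $G$.

We use induction on $|G|$. For cyclic $G$ there is nothing to prove. We may thus assume that $G$ is not cyclic and that each proper subgroup $H$ fixes a point $D_H\in X$. If a Sylow $p$-subgroup $S$ is proper, then the average
\[
[G:S]^{-1}\sum_{g\in G/S}gD_S
\]
is a point of $X$ fixed by $G$. So we may also assume that $G$ is a $p$-group.

\smallskip
\emph{We claim that $pD_H\in M^G$ for every maximal subgroup $H$.} Let $g\in G$, and choose $D\in X$ fixed by $g$. Some multiple of $D$ has order $p^n$, so Lemma \ref{lem:power} applies to the action of $g$ on $V$. Since $g^p\in H$, the vector $D_H-D\in V$ is fixed by $g^p$. Hence $g$ fixes $p(D_H-D)$, and therefore $pD_H$. This proves the claim.

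\smallskip
Fix one maximal subgroup $H_0$. The point $pD_{H_0}\in M^G$ has order at least $p^n$. Hence $V^G$ contains a vector of order $p^n$, and $V/V^G$ is cyclic. By the claim, for every maximal subgroup $H$ the class of $D_H-D_{H_0}$ in $V/V^G$ is killed by $p$. A cyclic group has at most $p$ elements killed by $p$, whereas $G$ has more than $p$ maximal subgroups. So there are maximal subgroups $H\neq H'$ with
\[
D_H-D_{H'}\in V^G.
\]
Then $D_H$ is fixed by both $H$ and $H'$, and these generate $G$.
\end{proof}

Let $T_p(\A)$ denote the Tate module of $\A$, so that $\A[p^N]\simeq T_p(\A)/p^NT_p(\A)$ as Galois modules.

\begin{cor}\label{cor:crit}
Let $p$ be an odd prime. Suppose that $T_p(\A)=T_1\oplus\dots\oplus T_r$, where each $T_i$ is a $\Z_p$-submodule of rank $2$ stable under $\Gal(\overline{k}/k)$. Then the torsion points of $\A(k)$ satisfy local-global divisibility by $p^n$ for every $n\geq1$.
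\end{cor}

\begin{proof}
Let $P\in\A(k)$ have order $m$ and lie in $p^n\A(k_v)$ for all but finitely many $v$. Write $mp^n=lp^N$ with $p\nmid l$, and put $G=\Gal(k(\A[mp^n])/k)$. We have a decomposition of $G$-modules
\[
\A[mp^n]=\A[l]\oplus M_1\oplus\dots\oplus M_r,\qquad M_i\simeq T_i/p^NT_i.
\]
Write $P=P_0+P_1+\dots+P_r$ accordingly. Each component is fixed by $G$. Since $p\nmid l$, some multiple $D_0$ of $P_0$ satisfies $p^nD_0=P_0$.

Let $i\geq1$. Projecting the points given by Lemma \ref{lem:cheb} to $M_i$, we see that each $g\in G$ fixes a solution of $p^nD=P_i$ in $M_i$. By Proposition \ref{pro:fixed}, some solution $D_i$ is fixed by $G$. Then $D_0+\dots+D_r\in\A(k)$ and $p^n(D_0+\dots+D_r)=P$.
\end{proof}

\section{The case of elliptic curves}\label{sec:ell}

\begin{proof}[Proof of Theorem \ref{thm:ell}]
The module $T_p(\E)$ has rank $2$, so Corollary \ref{cor:crit} applies with $r=1$.
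\end{proof}

Theorem \ref{thm:ell} fails for $p=2$, as shown in \cite[Section 4]{GR} by prescribing the Galois action on $\E[16]$. The following complement, which is not used elsewhere, restricts the fields over which this can happen and gives an explicit instance. The phenomenon behind the example is known: Gonz\'alez-Jim\'enez and Tornero \cite[Section 3]{GT} record that the curve 240d6 acquires points of order $8$ over each of the three quadratic fields used below.

\begin{pro}\label{pro:two}
\emph{(i)} If $\sqrt{-1}\in k$, then for every elliptic curve $\E/k$ the torsion points of $\E(k)$ satisfy local-global divisibility by every positive integer.

\emph{(ii)} On the curve $y^2=x(x^2-14x+625)$, the point $P=(0,0)$ of order $2$ is divisible by $4$ over $\Q_\ell$ for every prime $\ell\geq5$, but not over $\Q$.
\end{pro}

\begin{proof}
(i) Only the powers of $2$ remain. By the Weil pairing, the determinant of the Galois action on $\E[2^n]$ is the reduction of the $2$-adic cyclotomic character, which takes values in $1+4\Z_2$ because $\sqrt{-1}\in k$. So, whenever $g$ comes from a Galois automorphism, the integer $d$ in the proof of Lemma \ref{lem:power} can be chosen congruent to $1$ modulo $4$. Then $s=1+d\equiv2\pmod4$, which is the conclusion of \eqref{eq:s} for $p=2$. The rest of the proof of Theorem \ref{thm:ell} is unchanged.

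(ii) For a point $D=(x,y)$ with $y\neq0$, put $t=y/x$. The equation of the curve and the duplication formula read
\[
t^2=x-14+\frac{625}{x},\qquad x(2D)=\frac{(x^2-625)^2}{4y^2}=\frac{(t^2-36)(t^2+64)}{4t^2}.
\]
The halves of $P$ are thus the points with $x=\pm25$, and $4D=P$ if and only if $x(2D)=\pm25$. No rational point has $x=-25$, since this gives $y^2=-40000$. Moreover $x(2D)=25$ means $(t^2-96)(t^2+24)=0$, which has no rational solution. So $P$ is not divisible by $4$ over $\Q$. On the other hand, the pairs
\[
(x,t)=(55+20\sqrt6,\ 4\sqrt6),\quad(-5+10\sqrt{-6},\ 2\sqrt{-6}),\quad(15+20\sqrt{-1},\ 4)
\]
define points with $x(2D)=25$, $25$ and $-25$ respectively. For $\ell\geq5$, one of the units $6$, $-6$, $-1$ is a square in $\Q_\ell$, because their product is a square.
\end{proof}

\section{The case of $\GL_2$-type varieties}\label{sec:gl2}

The decomposition of the Tate module that we need is well known (see \cite[Proposition 2.2.1]{R}). We include the short argument.

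\begin{proof}[Proof of Theorem \ref{thm:gl2}]
Put $r=\dim\A=[E:\Q]$. Since $p$ is good and splits completely,
\[
R\otimes\Z_p=\OO_E\otimes\Z_p\simeq\Z_p^{\,r}.
\]
This ring acts on $T_p(\A)$, and it commutes with the Galois action because the elements of $R$ are defined over $k$. Its primitive idempotents $e_1,\dots,e_r$ therefore split $T_p(\A)$ into Galois-stable summands $T_i=e_iT_p(\A)$.

Choose an embedding $\overline{k}\hookrightarrow\C$. The space $H_1(\A(\C),\Q)$ has dimension $2r$ over $\Q$, hence dimension $2$ over $E$. It follows that
\[
T_p(\A)\otimes_{\Z_p}\Q_p\simeq H_1(\A(\C),\Q)\otimes\Q_p\simeq(E\otimes\Q_p)^2
\]
as $E\otimes\Q_p$-modules. So each $T_i$ has rank $2$, and Corollary \ref{cor:crit} applies.
\end{proof}

\section{Proof of Corollary \ref{cor:qm}}\label{sec:qm}

Since $p\nmid[\OO_m:\OO]$, the ring $\OO\otimes\Z_p=\OO_m\otimes\Z_p$ is a maximal order of $B\otimes\Q_p$. Since $p$ does not divide the discriminant, $B\otimes\Q_p\simeq\mathrm{M}_2(\Q_p)$, and so $\OO\otimes\Z_p\simeq\mathrm{M}_2(\Z_p)$. The matrix units $e_{ij}$ of this ring commute with the Galois action on $T_p(\A)$, so both summands of
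\[
T_p(\A)=e_{11}T_p(\A)\oplus e_{22}T_p(\A)
\]
are Galois-stable. The involution $e_{12}+e_{21}$ exchanges them. As $T_p(\A)$ has rank $4$, each has rank $2$, and Corollary \ref{cor:crit} applies. \qed

\end{document}
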